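\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\re}{\mathrm{e}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\bf Missing levels and the recovery of a discontinuous linear
statistic in the circular $\bt$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a random subset of mean size $m$ is lost from the $n$ eigenvalues
of the circular $\bt$-ensemble. We determine, for every $\bt>0$, how large $m$
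may be if the number of eigenvalues in an arc is to be recovered exactly from
the survivors. The threshold is $n^{\ka}$, where $\ka=0$ for $\bt\le2$,
$\ka=(\sqrt{\bt/2}-1)^2$ for $2\le\bt\le8$ and $\ka=1$ for $\bt\ge8$. Below it
the least probability of error is $m\,n^{-\ka+o(1)}$. Once $m\ge n^{\ka+\ep}$
the conditional variance has order $\ln n$, as it does when nothing is observed.
This gives a sharp answer, for the counting function, to Dyson's question
whether a random matrix spectrum can serve as an error-correcting code.
\end{abstract}

\section{Introduction}

The eigenvalues, or levels, $X=\{x_1,\dots,x_n\}$ of the circular
$\bt$-ensemble lie on the unit circle $\T$ and have the joint distribution
\begin{equation}\label{jpdf}
\frac1{D_n}\prod_{j<k}|x_j-x_k|^{\bt}\,dx_1\cdots dx_n,\qquad
D_n=\frac{\Gamma(1+\bt n/2)}{\Gamma(1+\bt/2)^n},
\end{equation}
where $dx$ is arc length normalized to total mass one \cite{For}. The values
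$\bt=1,2,4$ give the orthogonal, unitary and symplectic ensembles. The basic
discontinuous linear statistic is the number of levels in an arc $I$,
\[
N=\sum_{j=1}^n\mathbf 1_I(x_j).
\]
Its generating function $\E\,\re^{sN}$ is the integral of (\ref{jpdf}) with a
jump factor inserted as a weight.

For a complete spectrum much is known about such integrals. In the Laguerre
unitary ensemble, Basor and Chen \cite{BC} expressed the generating function at
finite $n$ through a fifth Painlev\'e transcendent, extending the result of
Tracy and Widom \cite{TW} on gap probabilities. For (\ref{jpdf}) with general
$\bt$ the variance of $N$ is $O(\ln n)$ \cite{NV}, and the Fisher--Hartwig
asymptotics of the generating function were recently obtained by Chhaibi,
M\'eliot, Najnudel and Nikeghbali \cite{CMNN}.

A measured spectrum is seldom complete. The effect of missing levels on spectral
statistics has been studied since Dyson and Mehta \cite{DM}; see \cite{BP,MS}.
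Dyson \cite{Dy} asked whether the eigenvalues of a random matrix are so strongly
correlated that defects in the data can be corrected, as in an error-correcting
code (we follow the account in \cite{CG}). The closest rigorous results known to
us concern rigidity. In the bulk limit of (\ref{jpdf}), the levels outside an
interval determine the number inside \cite{CN1,DHLM}, a property introduced by
Ghosh and Peres \cite{GP}. Claeys and Glesner \cite{CG} constructed the
conditional law of a determinantal process given a random thinning, and showed
for the sine, Airy and Bessel processes that the {\em total} number of missing
points is determined. These results do not say how many of the missing levels
lie on either side of a given point, which is what one needs in order to restore
the counting function.

That is the problem solved here. Delete each level independently with
probability $m/n$, where $1\le m\le n$. Let $A$ be the set of missing levels and
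$Y=X\setminus A$ the observed set; $n$ and $\bt$ are known. Given $Y$, the set
$A$ is a $\bt$-ensemble of $n-|Y|$ points with the random weight
$\prod_{y\in Y}|x-y|^{\bt}$. Thus we are asking for the distribution of a
discontinuous linear statistic for this weight. Put
\begin{equation}\label{PV}
P_n=\inf_{\widehat N}\Pb\big(N\ne\widehat N(Y)\big),\qquad
V_n=\E\,\mathrm{Var}(N\,|\,Y),
\end{equation}
the least probability of error and the least mean square error of an estimator.
Define
\begin{equation}\label{kappa}
\ka=\ka(\bt)=\begin{cases}0,&0<\bt\le2,\\
\big(\sqrt{\bt/2}-1\big)^2,&2\le\bt\le8,\\ 1,&\bt\ge8.\end{cases}
\end{equation}
Our result ({\bf Theorem \ref{main}}) is that for every $\bt>0$, every fixed
proper arc $I$ and every $\ep>0$,
\begin{eqnarray}
P_n,\;V_n&=&m\,n^{-\ka+o(1)}\qquad\mbox{if }m\le n^{\ka},\label{r1}\\
V_n&\asymp&\ln n\qquad\qquad\quad\;\mbox{if }m\ge n^{\ka+\ep}.\label{r2}
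\end{eqnarray}
So the symplectic ensemble corrects up to $n^{3-2\sqrt2-\ep}$ losses and the
exponent is sharp, whereas the orthogonal and unitary ensembles fail for every
positive power of $n$. We have not found the exponent (\ref{kappa}) for this
problem in the literature, even as a conjecture.

The origin of $\ka$ can be explained quickly. Let $\Phi$ be the characteristic
polynomial. Moving a level $x$ to a distant point $z$ multiplies (\ref{jpdf}) by
about $|\Phi(z)/\Phi'(x)|^{\bt}$. The maximum of $\ln|\Phi|$ is close to
$\sqrt{2/\bt}\,\ln n$ \cite{CMN}, while $\ln|\Phi'(x)|$ is roughly Gaussian with
mean $\ln n$ and variance $\bt^{-1}\ln n$. For $2<\bt<8$ the chance that $x$ can
be moved at no cost is therefore about $n^{-\ka}$. This argument leaves out the
two real difficulties. Below the threshold, many missing levels might move
together although none can move alone. Above it, a competing configuration must
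be shown to carry a fixed share of the conditional probability.

We handle the first by matching the missing levels of two conditionally
independent spectra and proving, by induction on length, that each long matched
pair is a cheap single move in one of the two. The use of two replicas is
familiar in Bayesian inference, and appears in the work of Garban and
Sep\'ulveda \cite{GS} on reconstructing the Gaussian free field. We handle the
second by constructing a measure on pairs of spectra which is symmetric under
the move of one level.

Section {\bf 2} derives the moment bounds on which everything rests, from the
recurrence for orthogonal polynomials on the circle. Section {\bf 3} contains
the upper bound and section {\bf 4} the lower bounds. They are put together in
section {\bf 5}.

Throughout, $n$ is large. Positive constants $c,C$ may depend on $\bt$, on $I$
and on parameters declared fixed, but not on $n$ or $m$. We write $f\asymp g$
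for $cg\le f\le Cg$, and $|I|$ for the normalized length of $I$.

\section{Recurrence coefficients and moment bounds}

Let $\Phi(z)=\Phi_X(z)=\prod_{x\in X}(1-z\bar x)$. On the closed unit disc define
\begin{equation}\label{U}
U(z)=\ln|\Phi(z)|\quad(z\notin X),\qquad U(x)=\ln\frac{|\Phi'(x)|}{n}\quad(x\in X).
\end{equation}
We regard a linear form $F=\sum_i\ga_iU(z_i)$ as a system of real charges
$\ga_i$, and attach to it the number
\begin{equation}\label{sigma}
\si^2(F)=-\frac1\bt\sum_{i,j}\ga_i\ga_j\ln\langle z_i,z_j\rangle,\qquad
\langle z,w\rangle=|1-z\bar w|+\frac1n .
\end{equation}
It is always evaluated, up to $O(1)$, by means of
\[
\langle z,w\rangle\asymp|z-w|+(1-|z|)+(1-|w|)+1/n .
\]

Let $\al_0,\al_1,\dots$ be independent and rotation invariant, with
$\Pb(|\al_j|^2>s)=(1-s)^{\bt(j+1)/2}$. Let $\eta$ be independent of them and
uniform on $\T$, and let $\cF_j$ be generated by $\al_0,\dots,\al_{j-1}$. The
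Szeg\H o recurrence can be written, with $B_0(z)=z$ and $\varphi_0=0$, as
\begin{equation}\label{szego}
B_{j+1}(z)=z\,\frac{B_j(z)-\bar\al_j}{1-\al_jB_j(z)},\qquad
\varphi_{j+1}(z)=\varphi_j(z)+\ln\big(1-\al_jB_j(z)\big).
\end{equation}
Here $|B_j(z)|\le|z|$ in the disc and $|B_j|=1$ on $\T$. We quote two facts,
both stated in this form in \cite[Section 1]{LN}. By Killip and Nenciu
\cite{KN}, we may take
\begin{equation}\label{KN}
\Phi(z)=\re^{\varphi_{n-1}(z)}\big(1-\eta B_{n-1}(z)\big).
\end{equation}
By Chhaibi and Najnudel \cite{CN2}, for $|z|<1$ the sequence $\varphi_j(z)$
converges almost surely to a limit $\varphi(z)$, the field $\mathrm{Re}\,\varphi$
is centered Gaussian, and
\begin{equation}\label{CN}
\varphi_j(z)=\E[\varphi(z)\,|\,\cF_j],\qquad
\E\,[\mathrm{Re}\,\varphi(z)\,\mathrm{Re}\,\varphi(w)]=-\frac1\bt\ln|1-z\bar w|.
\end{equation}

The first lemma is standard; compare \cite{NV}.

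\begin{lemma}\label{count}
We have $\E(N-n|I|)^4\le C\ln^2n$. With probability $1-O(n^{-4})$, every arc $J$
satisfies $\big|\#(X\cap J)-n|J|\big|\le\ln^2n$.
\end{lemma}

{\em Proof:} The quantity $\pi(\#(X\cap J)-n|J|)$ is the difference of the
values of $\mathrm{Im}\ln\Phi$ at the ends of $J$. For $w\in\T$, (\ref{szego})
and (\ref{KN}) show that $\mathrm{Im}\ln\Phi(w)$ is, up to a bounded term,
distributed as $\sum_{j\le n-2}\arg(1-\al_j)$. The summands are independent,
symmetric and at most $\pi|\al_j|/2$ in size. Hence the fourth moment is
$O(\ln^2n)$ and $\E\,\re^{\pm\mathrm{Im}\ln\Phi(w)}\le n^{C}$. Markov's
inequality deals with arcs whose ends are $n$-th roots of unity, and
monotonicity in $J$ with the others. $\quad\Box$

\begin{lemma}\label{blaschke}
Let $|z|=1-\de<1$ and $b_j=b_j(z)=|B_j(z)|^2$. For $j\ge1$ and fixed $p\ge2$,
\begin{equation}\label{bb}
\sum_{i\ge j}\frac{\E[b_i\,|\,\cF_j]}{i}\le\frac{C}{j\de},\qquad
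\Pb\Big(b_{n-1}>\frac14\Big)\le C(n\de)^{-p/2},
\end{equation}
with $C$ independent of $z$.
\end{lemma}

{\em Proof:} Put $r=|z|^2\le1-\de$. By (\ref{szego}), $b_{j+1}=r(b_j+e_j)$, where
\[
e_j=(1-b_j)\Big(1-\frac{1-|\al_j|^2}{|1-\al_jB_j|^2}\Big).
\]
Since $b_j$ and $b_j+e_j$ lie in $[0,1]$ we have $|e_j|\le1$, and then
$|e_j|\le C|\al_j|$. The angular mean of $|1-\al_jB_j|^{-2}$ is at least one, so
$\E[e_j|\cF_j]\le\E|\al_j|^2\le C/(j+1)$. The first estimate follows by summing
\[
b_i=r^{i-j}b_j+\sum_{k=j}^{i-1}r^{i-k}e_k .
\]
With $j=\lfloor n/2\rfloor$ and $i=n-1$, this formula bounds $b_{n-1}$ by
$C/(n\de)$ plus a sum of martingale differences. By Burkholder's inequality and
$\|\al_k\|_p\le Ck^{-1/2}$, that sum has $L^p$ norm at most $C(n\de)^{-1/2}$.
This gives the second estimate. $\quad\Box$

\medskip
Uniform bounds for joint moments of $|\Phi|$ on $\T$ are due to Assiotis and
Najnudel \cite{AN}. We need a version which also allows interior points and
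derivatives at the levels, and we give a direct proof.

\begin{theorem}\label{mom}
Fix $K$ and $\ep>0$. Let $F=\sum_i\ga_iU(z_i)$ have at most $K$ terms, with
$|\ga_i|\le K$ and $|z_i|\le1$.

{\rm(a)} If the $z_i$ are deterministic, and $1-|z_i|\ge n^{\ep-1}$ whenever
$\ga_i<0$, then $\E\,\re^F\le C\re^{\si^2(F)/2}$.

{\rm(b)} There is $R=R(K,\bt)$ such that $\E\,\re^F\ge c\,\re^{\si^2(F)/2}$ if the
$z_i$ are deterministic and all satisfy $1-|z_i|\ge R/n$.

{\rm(c)} Let $z_i=x_i\in\T$ for $i\le k$, with $\ga_i\ge-\bt$ and
$\ga_i+\ga_j\ge-\bt$ for distinct $i,j\le k$. Let the other $z_i$ be measurable
functions of $x=(x_1,\dots,x_k)$, different from $x_1,\dots,x_k$, with
$1-|z_i|\ge n^{\ep-1}$ whenever $\ga_i<0$. Then for $H\ge0$,
\begin{equation}\label{palm}
\E\sum_{x_1,\dots,x_k\in A\ \mathrm{distinct}}H(x)\,\re^{F}
\le C\,m^k\int_{\T^k}H(x)\,\re^{\si^2(F)/2}\,dx .
\end{equation}
\end{theorem}

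{\em Proof:} (a) For $|w|\le1$ and $0<r<1$ we have
$|1-w|\le\frac2{1+r}|1-rw|$. Hence
\begin{equation}\label{inward}
|\Phi(z)|\le2\,\big|\Phi\big((1-1/n)z\big)\big|,\qquad|z|\le1,
\end{equation}
and we may assume that $1-|z_i|\ge1/n$ for all $i$. Put
$F_j=\sum_i\ga_i\mathrm{Re}\,\varphi_j(z_i)$, with limit $F_\infty$. By
(\ref{CN}) and Jensen's inequality,
\begin{equation}\label{jensen}
\E\,\re^{F_{n-1}}\le\E\,\re^{F_\infty}\asymp\re^{\si^2(F)/2}.
\end{equation}
The remaining factor $\prod_i|1-\eta B_{n-1}(z_i)|^{\ga_i}$ never exceeds
$n^C$. It is bounded by a constant unless $b_{n-1}(z_i)>1/4$ for some $i$ with
$\ga_i<0$, and by (\ref{bb}) this event has probability smaller than any power
of $n$. Its contribution is negligible by the Cauchy--Schwarz inequality,
(\ref{jensen}) for $2F$, and $|\si^2(F)|\le C\ln n$.

(b) Jensen's inequality in $\eta$ gives $\E\,\re^F\ge\E\,\re^{F_{n-1}}$. So it is
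enough to show that $\E\,\re^{F_\infty}\le\sqrt2\,\E\,\re^{F_{n-1}}$. For bounded
real $p$, $|B|\le1$ and large $j$,
\[
\E|1-\al_jB|^p=\sum_{l\ge0}\binom{p/2}{l}^2|B|^{2l}\,\E|\al_j|^{2l}
\le1+\frac{C|B|^2}{j},
\]
because at $|B|=1$ the series is
${}_2F_1(-\frac p2,-\frac p2;1+\frac{\bt(j+1)}2;1)=1+O(1/j)$. By H\"older's
inequality,
\[
\E\big[\re^{2(F_{j+1}-F_j)}\,\big|\,\cF_j\big]\le\re^{v_j},\qquad
v_j=\frac Cj\sum_ib_j(z_i).
\]
If $R$ is large, (\ref{bb}) gives $\E[\sum_{i\ge j}v_i|\cF_j]\le1/2$ for all
$j\ge n-1$. Let $v=\sum_{j\ge n-1}v_j$. Ordering the indices and conditioning
successively (Khas'minskii's argument) yields $\E[v^l|\cF_{n-1}]\le l!\,2^{-l}$,
so $\E[\re^v|\cF_{n-1}]\le2$. By Fatou's lemma,
$\E[\re^{2(F_\infty-F_{n-1})-v}|\cF_{n-1}]\le1$. The Cauchy--Schwarz inequality
now gives $\E[\re^{F_\infty-F_{n-1}}|\cF_{n-1}]\le\sqrt2$.

(c) Write $\E_{n-k}$ for expectation in the ensemble of size $n-k$. By
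(\ref{jpdf}), the left side of (\ref{palm}) is at most $m^kD_{n-k}/D_n$ times the
integral of $H$ against
\[
\prod_{i\le k}n^{-\ga_i}\prod_{i<j\le k}|x_i-x_j|^{\bt+\ga_i+\ga_j}
\prod_{i\le k<j}|x_i-z_j|^{\ga_j}\;
\E_{n-k}\prod_{i\le k}|\Phi(x_i)|^{\bt+\ga_i}\prod_{j>k}|\Phi(z_j)|^{\ga_j}.
\]
By the hypotheses, replacing each distance by $\langle\cdot,\cdot\rangle$ gives an
upper bound up to a constant, and (a) applies to the expectation. We have
$D_{n-k}/D_n\asymp n^{-k\bt/2}$ and
\[
\frac{(\bt+\ga_i)^2}{2\bt}-\ga_i-\frac\bt2=\frac{\ga_i^2}{2\bt},\qquad
\bt+\ga_i+\ga_j-\frac{(\bt+\ga_i)(\bt+\ga_j)}\bt
=\ga_j-\frac{(\bt+\ga_i)\ga_j}\bt=-\frac{\ga_i\ga_j}\bt .
\]
These are the exponents in $\re^{\si^2(F)/2}$. $\quad\Box$

\section{Loose levels and the upper bound}

In this section $\de>0$ is fixed and
\begin{equation}\label{sub}
1\le m\le n^{\ka-2\de},
\end{equation}
so that $\bt>2$. Put $\ga=\max(\sqrt{2\bt},\bt/2)$ and $\la=\bt-\ga$. By
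(\ref{kappa}),
\begin{equation}\label{gl}
0<\la\le\bt/2\le\ga,\qquad\ga^2/2\bt\ge1,\qquad\la^2/2\bt\ge\ka .
\end{equation}
Let $\tau=\de/\bt$ and $d_0=n^{\de/2-1}$. For $x\in X$ and $z\in\T\setminus X$ set
\begin{equation}\label{lag}
\ell_x(z)=\prod_{x'\in X\setminus\{x\}}\frac{|z-x'|}{|x-x'|}
=\frac{\re^{U(z)-U(x)}}{n|z-x|}.
\end{equation}
We call the pair $(x,z)$ {\em loose} if $x\in A$, $|z-x|>d_0$ and
$\ell_x(z)\ge n^{-\tau}$.

For $w\in\T$ and $0<y\le2$ let $w_y=rw$, where $(1-r)/\sqrt r=y$. Then
$1-|w_y|\asymp y$ and
\begin{equation}\label{wy}
|x-w_y|^2=r\big(|x-w|^2+y^2\big),\qquad x\in\T .
\end{equation}

\begin{lemma}\label{major}
Let $(x,z)$ be loose, with $d_0\le d<|z-x|\le2d$, and put $L=nd$. If a subset
$\Omega$ of the unit disc contains all points of the disc within $2/n$ of $z$,
then $G\ge1$, where
\begin{equation}\label{G}
G=n^{\de/2}L^{-\la^2/\bt}\re^{\la(U(x_d)-U(x))}
\Big(1+Cn^2L^{-\ga^2/\bt}\int_\Omega\re^{\ga(U(\zeta)-U(x_d))}\,d^2\zeta\Big).
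\end{equation}
\end{lemma}

{\em Proof:} Let $s=U(z)-U(x_d)-(\ga/\bt)\ln L$. By (\ref{lag}),
$U(z)-U(x)\ge\ln L-\tau\ln n$. Since $\la+\ga=\bt$ and $\la\tau\le\de/2$, the
factor before the bracket is at least $\re^{-\la s}$. By (\ref{inward}) and the
mean value inequality for $|\Phi|^\ga$ on the disc of radius $1/n$ about
$(1-1/n)z$, the bracket is at least $1+\re^{\ga s}$. Finally
$\re^{-\la s}(1+\re^{\ga s})\ge1$, as $0<\la\le\ga$. $\quad\Box$

\medskip
We use (\ref{G}) with $d$ of the form $2^jd_0<2$, and with $\Omega$ inside the
$2/n$-neighbourhood of $\{z\in\T:d<|z-x|\le2d\}$. Then $\Omega$ has area at most
$Cd/n$. When the bracket is expanded, the two exponents $F$ have total charge
zero, and $\si^2(F)$ equals $(\la^2/\bt)\ln L+O(1)$ and
$((\la^2+\ga^2)/\bt)\ln L+O(1)$ respectively. So the replacement of each $\re^F$
by $\re^{\si^2(F)/2}$ turns $G$ into at most
\begin{equation}\label{Gmean}
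Cn^{\de/2}L^{-\la^2/2\bt}\big(1+L^{1-\ga^2/2\bt}\big)\le Cn^{\de/2}(nd)^{-\ka}.
\end{equation}
In particular, (\ref{palm}) shows for each fixed $w\in\T$ that
\begin{equation}\label{cover}
\Pb\big(\mbox{some loose }(x,z)\mbox{ has }|x-w|\le|x-z|\big)
\le C\sum_dm\,d\,n^{\de/2}(nd)^{-\ka}\le Cm\,n^{\de/2-\ka}\ln n .
\end{equation}

Next we show that loose pairs can be prominent, around any point, in only a
bounded number of ranges of scale. Fix $0<\ep<\de/4$ and put
\[
\Lambda=n^\ep,\qquad y_i=d_0\Lambda^{i-1},\qquad\theta=8\sqrt{\ep/\bt}.
\]
For an $n$-th root of unity $w$ and $i\ge0$ define
\begin{equation}\label{load}
S_i(w)=\sum_{\substack{x\in A\\ y_i\le|x-w|<y_{i+1}}}
\sup\Big\{\frac{|z-x|}{|x-w|}:\ (x,z)\mbox{ loose},\
\frac13\le\frac{|z-w|}{|x-w|}\le3\Big\},
\end{equation}
an empty supremum being zero. The index $i$ is {\em heavy} at $w$ if $S_i(w)>1$.
Let $k=\lceil3/\de\rceil$. It is essential that $k$ does not depend on $\ep$.

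\begin{lemma}\label{good}
With probability $1-O(n^{-2})$ all of the following hold.

{\rm(a)} At each $n$-th root of unity there are at most $2k$ heavy indices.

{\rm(b)} $\sum_{x\in A}\min(1,d_0/|x-w|)\le C$ for all $w\in\T$.

{\rm(c)} $|U(z)-U(z')|\le\theta\ln n$ whenever $|z|,|z'|\le1-n^{\de/8-1}$ and
\[
|1-z\bar z'|^2\le\Lambda^2(1-|z|^2)(1-|z'|^2).
\]

{\rm(d)} $\big|\#(X\cap J)-n|J|\big|\le\ln^2n$ for all arcs $J$.
\end{lemma}

{\em Proof:} (a) By Lemma \ref{major},
\[
S_i(w)\le\sum_x\ \sum_{d\le4|x-w|}\frac{2d}{|x-w|}\,G ,
\]
where $x$ is as in (\ref{load}), and $\Omega$ is the $2/n$-neighbourhood in the
disc of those $z$ with $d<|z-x|\le2d$ which obey the ratio condition in
(\ref{load}). Each of the points $x$, $x_d$ and $\zeta\in\Omega$ is at distance
$\asymp|x-w|$ from $w$.

Multiply these bounds for $k$ indices $i_1,\dots,i_k$ which differ pairwise by at
least two. Consider two of the factors, and let $x$ be the level in the one with
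the larger index. For any point $\zeta$ of that factor and any point $\zeta'$ of
the other, $\langle\zeta,\zeta'\rangle\asymp|x-w|$. As each factor has total
charge zero, the cross terms in $\si^2$ are $O(1)$. The charges at the levels are
$-\la\ge-\bt/2$, so (\ref{palm}) applies. By (\ref{Gmean}) and $\ka\le1$, each
factor contributes at most
\[
Cm\int_{|x-w|\ge y_0}\sum_{d\le4|x-w|}\frac{d}{|x-w|}\,n^{\de/2}(nd)^{-\ka}\,dx
\le Cm\,n^{\de/2-\ka}\ln^2n\le n^{-\de}.
\]
Thus $\E\,[S_{i_1}(w)\cdots S_{i_k}(w)]\le Cn^{-3}$. Any $2k$ indices contain $k$
which are so separated, and only $O(1/\ep)$ indices have $y_i\le2$. A union bound
over $w$ proves (a).

(b) Divide $\T$ into arcs of length about $n^{\de-1}$. By (\ref{palm}) with
$F=0$, a given one contains $k$ points of $A$ with probability at most
$C(mn^{\de-1})^k\le Cn^{-3}$. If none does, the sum is at most
$Ck(1+d_0n^{1-\de}\ln n)\le C$.

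(c) For such a pair, $\si^2(U(z)-U(z'))\le(2\ep/\bt)\ln n+C$. Theorem
\ref{mom}(a) and Markov's inequality, with the best constant multiple of
$U(z)-U(z')$ as exponent, give
\[
\Pb\big(|U(z)-U(z')|>7\sqrt{\ep/\bt}\,\ln n\big)\le Cn^{-49/4}.
\]
In the region concerned $|\nabla U|\le n^2$. So it suffices to take a union bound
over the $O(n^8)$ pairs from a net of mesh $n^{-2}$.

(d) This is Lemma \ref{count}. $\quad\Box$

\medskip
Now let $A$ and $A'$ be conditionally independent samples of the missing set
given $Y$. Then $(Y,A')$ has the same law as $(Y,A)$. The sets $A,A'$ have equal
size and are almost surely disjoint. We write $U',\ell',N'$ for the quantities
attached to $X'=Y\cup A'$.

Match $A$ with $A'$ greedily: choose the closest pair $(a,b)\in A\times A'$,
remove it, and repeat. This is the stable matching of \cite{HPPS}. We need only
the following property:
\begin{equation}\label{greedy}
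\mbox{if $(a,b)$ is chosen before $(a',b')$, then }
|a-b|\le\min\big(|a-b'|,|a'-b|\big).
\end{equation}
The next lemma is deterministic. It is the step which excludes collective moves.

\begin{lemma}\label{induct}
Let $\ep$ be small enough in terms of $\bt$ and $\de$. Suppose that
{\rm(a)--(d)} of Lemma \ref{good} hold for both $X$ and $X'$. Then for each
matched pair with $|a-b|>d_0$, either $(a,b)$ is loose for $X$ or $(b,a)$ is
loose for $X'$.
\end{lemma}

{\em Proof:} We use induction on the order in which the pairs are chosen. Let
$d=|a-b|>d_0$. Let $\nu$ be the signed measure with mass $+1$ at each point of
$A\setminus\{a\}$ and $-1$ at each point of $A'\setminus\{b\}$. Put
\[
p_y(t)=\tfrac12\ln(t^2+y^2),\qquad\Psi(w,y)=\int p_y(|x-w|)\,d\nu(x).
\]
In the product $\ell_a(b)\,\ell'_b(a)$ the points of $Y$ cancel, and what remains is
\begin{equation}\label{cross}
\ln\big(\ell_a(b)\,\ell'_b(a)\big)=\Psi(b,0)-\Psi(a,0).
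\end{equation}
We have to show that this is at least $-2\tau\ln n$. For $y>0$, (\ref{wy}) gives
\begin{equation}\label{PsiU}
\Psi(w,y)=U(w_y)-U'(w_y)-p_y(|a-w|)+p_y(|b-w|).
\end{equation}
Hence, by (c),
\begin{equation}\label{top}
\Psi(b,d)-\Psi(a,d)\ge-2\theta\ln n-C .
\end{equation}

We turn to $\Psi(a,d)-\Psi(a,0)$. Cut $[0,d]$ at the points $y_i<d$, $i\ge0$.
There are $O(1/\ep)$ pieces, and at least three because $y_1=d_0<d$. For a piece
$[y,y']$ let $\Delta=\Psi(a,y')-\Psi(a,y)$. Let $w$ be an $n$-th root of unity
nearest to $a$. Call a piece exceptional if it is one of the last two, or if it
is $[y_i,y_{i+1}]$ and an index within distance two of $i$ is heavy at $w$ for
$X$ or for $X'$. By (a), at most $20k+2$ pieces are exceptional. Each of them has
$y\ge y_0$ and $y'/y\le\Lambda$, so (\ref{PsiU}) and (c) give
\begin{equation}\label{exc}
\Delta\ge-(2\theta+\ep)\ln n .
\end{equation}

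We claim that $\Delta\ge-C$ for every other piece. Such a piece has
$\Lambda y'<d$. Write $\Delta=\int g(|x-a|)\,d\nu(x)$ with $g=p_{y'}-p_y$, and
note that $-1/t\le g'(t)\le0$. Let $\tilde g$ be the continuous function which
equals $g$ on $[y/\Lambda,\Lambda y']$ and is constant on either side of this
interval. The function $(g-\tilde g)(|x-a|)$ has total variation at most
$2\Lambda^{-2}$ on $\T$. The measure $\nu$ has total mass zero, and
$|\nu(J)|\le2\ln^2n+1$ for all arcs $J$ by (d). Integrating by parts, we see that
replacing $g$ by $\tilde g$ changes $\Delta$ by $o(1)$.

Another matched pair $(a',b')$, with $s=|a'-a|$ and $t=|b'-a|$, now contributes
$\tilde g(s)-\tilde g(t)$. This is negative only if
\begin{equation}\label{neg}
t<s,\qquad t<\Lambda y',\qquad s>y/\Lambda .
\end{equation}
In that case $t<d$, so by (\ref{greedy}) the pair $(a',b')$ was chosen before
$(a,b)$. A second use of (\ref{greedy}) gives $d':=|a'-b'|\le t$. Therefore
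$t<s\le t+d'\le2t$, and the loss is
\begin{equation}\label{loss}
\tilde g(t)-\tilde g(s)\le\ln\frac st\le\frac{d'}t\le\min\Big(1,\frac{2d'}s\Big).
\end{equation}
By (b), the pairs with $d'\le d_0$ lose at most $C$ in all. For the first piece
$[0,y_0]$ there are no others, since $d'\le t<\Lambda y_0=d_0$.

Suppose then that the piece is $[y_i,y_{i+1}]$ and that $d'>d_0$. By the
induction hypothesis, $(x,z)=(a',b')$ is loose for $X$ or $(x,z)=(b',a')$ is
loose for $X'$. Since $t>d_0$ and $|a-w|\le\pi/n$, we get from (\ref{neg}) and
$s\le2t$ that
\[
\frac13\le\frac{|z-w|}{|x-w|}\le3,\qquad|x-w|\le3t,\qquad
\max\Big(y_0,\frac{y_{i-1}}3\Big)\le|x-w|\le3y_{i+2}.
\]
So the loss (\ref{loss}) is at most three times the term belonging to $x$ in one
of the sums $S_j(w)$, $|j-i|\le2$, for $X$ or for $X'$. None of these ten sums
exceeds one. The total loss from such pairs is at most $30$, and the claim
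follows.

Adding over the pieces,
\[
\Psi(a,d)-\Psi(a,0)\ge-(20k+2)(2\theta+\ep)\ln n-C .
\]
Exchanging $X$ and $X'$ gives the same bound for $\Psi(b,0)-\Psi(b,d)$. With
(\ref{top}), the quantity (\ref{cross}) is at least
\[
-\big[(40k+4)(2\theta+\ep)+2\theta\big]\ln n-C .
\]
As $k$ is independent of $\ep$, the square bracket is less than $\tau$ for small
$\ep$. $\quad\Box$

\begin{theorem}\label{upper}
Under {\rm(\ref{sub})} we have $V_n\le m\,n^{\de-\ka}$ for large $n$, uniformly in
the arc $I$.
\end{theorem}

{\em Proof:} If $N\ne N'$, some matched pair $(a,b)$ has exactly one member in
$I$. An end $w$ of $I$ then lies on the shorter arc from $a$ to $b$, so that
$|a-w|$ and $|b-w|$ are at most $|a-b|$. If $|a-b|\le d_0$, a point of $A$ lies
within $d_0$ of $w$, which has probability at most $Cmd_0$. Otherwise Lemmas
\ref{good} and \ref{induct} show that, apart from an event of probability
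$O(n^{-2})$, the event in (\ref{cover}) occurs for $X$ or $X'$. Hence
$\Pb(N\ne N')\le Cm\,n^{\de/2-\ka}\ln n$. It remains to note that, by Lemma
\ref{count} and for every $m$,
\begin{equation}\label{VP}
2V_n=\E(N-N')^2\le4\ln^4n\;\Pb(N\ne N')+O(n^{-2}).\quad\Box
\end{equation}

\section{Moving one level and the lower bounds}

We now allow any $\bt>0$ and $1\le m\le n$. Fix $0<\la\le\bt/2$, $\ga=\bt-\la$
and $\ep>0$. For a scale $h$ with $n^{\ep-1}\le h\le1/4$ put
\[
I_+=\{\re^{it}:h\le t\le2h\},\qquad I_-=\{\re^{-it}:h\le t\le2h\},\qquad
z_0=1-h,\qquad L=nh .
\]
Constants do not depend on $h$. For $a\in I_-$ and $b\in I_+$ let
\begin{equation}\label{F}
F=-\la\big(U(a)-U(z_0)\big)+\ga\big(U(b)-U(z_0)\big),\qquad
\si^2(F)=\frac{\la^2+\ga^2}\bt\ln L+O(1).
\end{equation}
Write $\omega=(Y,A)$, and define a measure $Q$ on triples $(\omega,a,b)$ by
\begin{equation}\label{Q}
\int H\,dQ=\frac{L^{-(\la^2+\ga^2)/2\bt}}{mh^2}\;\E\sum_{a\in A\cap I_-}\int_{I_+}
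H\,\re^F\Big(\frac h{|b-a|}\Big)^{\ga}\Big(\frac h{|z_0-a|}\Big)^{\la-\ga}db .
\end{equation}
The last two factors are $\asymp1$. So the marginal of $\omega$ has a density
$\rho\asymp M_-M_+$ with respect to $\Pb$, where
\[
M_-=\frac{L^{-\la^2/2\bt}}{mh}\sum_{x\in A\cap I_-}\re^{-\la(U(x)-U(z_0))},\qquad
M_+=\frac{L^{-\ga^2/2\bt}}{h}\int_{I_+}\re^{\ga(U(x)-U(z_0))}\,dx .
\]
Let $\omega'$ be obtained from $\omega$ by moving the missing level $a$ to $b$.
This does not alter $Y$.

\begin{lemma}\label{sym}
The image of $Q$ under $(\omega,a,b)\mapsto(\omega',b,a)$ is the reflection of
$Q$ in the real axis. The total mass of $Q$ satisfies $|Q|\asymp1$.
\end{lemma}

{\em Proof:} Let $Z=X\setminus\{a\}$. The factor multiplying $H$ under the
integral in (\ref{Q}) equals
$L^\la|\Phi_Z(a)|^{-\la}|\Phi_Z(b)|^\ga|\Phi_Z(z_0)|^{\la-\ga}$, and (\ref{jpdf})
supplies a further factor $|\Phi_Z(a)|^\bt$. Take as reference measure $da\,db$
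times the ensemble of size $n-1$ for $Z$, each point being missing with
probability $m/n$. Then $Q$ has the density
\begin{equation}\label{dens}
c_n\,|\Phi_Z(a)\Phi_Z(b)|^{\ga}\,|\Phi_Z(z_0)|^{\la-\ga},\qquad
c_n=\frac{D_{n-1}}{D_n}\,\frac{L^{\la-(\la^2+\ga^2)/2\bt}}{h^2}
\asymp\frac{h^{\bt/2}L^{-\ga^2/\bt}}{h^2}.
\end{equation}
This is symmetric in $a$ and $b$, and $z_0$ is real. The first assertion follows.

The bound $|Q|\le C$ comes from (\ref{palm}) and (\ref{F}). For the lower bound
let $r=1-2R/n$. By Theorem \ref{mom}(b),
\begin{equation}\label{low}
\E_{n-1}|\Phi(ra)\Phi(rb)|^\ga|\Phi(z_0)|^{\la-\ga}\ge c\,h^{-\bt/2}L^{\ga^2/\bt}.
\end{equation}
The Poisson inequality for the subharmonic function
$|\Phi(z)|^\ga|1-r\bar az|^{-p}$ at $z=ra$ gives, for any fixed $p\ge2$,
\[
|\Phi(ra)|^\ga\le C\int_\T\frac{n\,|\Phi(x)|^\ga}{(1+n|x-a|)^{p}}\,dx .
\]
So the integral of $|\Phi(rx)|^\ga$ over the middle third of $I_\pm$ is at most
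\[
C\int_{I_\pm}|\Phi(x)|^\ga dx+CnL^{-p}\int_\T|\Phi(x)|^\ga dx .
\]
Integrate (\ref{low}) over the two middle thirds and insert these bounds. By
Theorem \ref{mom}(a), the terms containing $L^{-p}$ are $O(n^{C}L^{-p})$, with an
exponent $C$ independent of $p$. They are negligible for large $p$, because
$L\ge n^\ep$. By (\ref{dens}) we obtain $|Q|\ge c$. $\quad\Box$

\medskip
For a function $f$ on $\T$ write
$V(f)=\E\,\mathrm{Var}\big(\sum_{x\in X}f(x)\,\big|\,Y\big)$.

\begin{lemma}\label{transfer}
Suppose that $Q(\rho>T)\le|Q|/4$. If $f$ is real and bounded, and
$f(b)-f(a)\ge1/2$ for all $a\in I_-$ and $b\in I_+$, then $V(f)\ge c/T$.
\end{lemma}

{\em Proof:} Let $\rho'$ be the density of the marginal of $\omega'$. By Lemma
\ref{sym}, the event $E=\{\rho(\omega)\le T,\ \rho'(\omega')\le T\}$ has
$Q(E)\ge|Q|/2$. Let $\xi(\omega)=\sum_Xf-\E[\sum_Xf\,|\,Y]$. Since $\omega$ and
$\omega'$ have the same $Y$, we have $\xi(\omega')-\xi(\omega)=f(b)-f(a)\ge1/2$.
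Therefore
\[
\frac{|Q|}{16}\le\int_E\big(\xi(\omega)^2+\xi(\omega')^2\big)\,dQ
\le2T\,\E\,\xi^2=2T\,V(f).\quad\Box
\]

It remains to find an admissible $T$. Part (b) below adapts the size-biasing
argument for subcritical multiplicative chaos; see \cite{KP,Ber}.

\begin{lemma}\label{tight}
The hypothesis $Q(\rho>T)\le|Q|/4$ holds with the following values of $T$.

{\rm(a)} In all cases, $T=L^{C_1}n/m$, where $C_1$ depends only on $\bt$.

{\rm(b)} If $\ga^2<2\bt$ and $h\ge n^{-1/4}$, then for every small fixed $t>0$,
\begin{equation}\label{T}
T=C\Big(1+\frac{L^{(1+t)\la^2/2\bt}}{mh}\Big).
\end{equation}
\end{lemma}

{\em Proof:} Under $Q$ write $M_-=M^*+M^\circ$, where $M^*$ is the term $x=a$.
Every integral against $Q$ below is estimated by (\ref{palm}), with $k=2$ if it
involves $M^\circ$ and $k=1$ otherwise. The charges at the levels are either
$-\la,-\la$ or a single one not less than $-2\la$, so they are admissible. First,
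for $0<t\le1$,
\begin{equation}\label{diag}
\int(M^*)^t\,dQ\le C\Big(\frac{L^{-\la^2/2\bt}}{mh}\Big)^tL^{(2t+t^2)\la^2/2\bt}
=C\Big(\frac{L^{(1+t)\la^2/2\bt}}{mh}\Big)^t .
\end{equation}

(a) The forms which occur in $\int(M_++M^\circ)\,dQ$ have total charge zero, and
their points lie within $O(h)$ of $1$. Hence $\si^2\le C\ln L$ and the integral
is at most $L^{C}$, with $C=C(\bt)$. Now use (\ref{diag}) with $t=1$, the
inequality $h\ge1/n$, and Markov's inequality.

(b) In view of (\ref{diag}), it is enough to show that $M_+$ and $M^\circ$ are
tight under $Q$, uniformly in $n,m,h$. Let $(x,g,M)$ stand for $(b,\ga,M_+)$ or
for $(a,-\la,M^\circ)$. In both cases $0<g^2<2\bt$. Take $t$ so small that
\[
c_1=1-(1+2t)g^2/2\bt>0 .
\]
Put $h_j=\re^{-j}h$, and let $J$ be the last index with $h_J\ge n^{c_1/8-1}$. Then
$\re^J\ge n^{1/2}$. For $0\le j\le J$ put
\[
x^{(j)}=(1-h_j)x,\qquad W_j=g\big(U(x^{(j)})-U(z_0)\big).
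\]
By (\ref{sigma}), $\si^2(F+tW_j)-\si^2(F)=(2t+t^2)g^2j/\bt+O(1)$. Hence
\[
Q\big(W_j>(1+t)g^2j/\bt+s\big)\le C\re^{-ts}\,\re^{-t^2g^2j/2\bt}.
\]
Let $E_s$ be the event that $W_j\le(1+t)g^2j/\bt+s$ for all $j\le J$. Its
complement has measure at most $C\re^{-ts}$.

Split $M=\sum_{j=0}^JM_j$ according to the point $x'$ of summation or
integration. For $j<J$, let $M_j$ be the part with $h_{j+1}<|x'-x|\le h_j$, and
let $M_J$ be the part with $|x'-x|\le h_J$. In $M_j\re^{-W_j}$ the exponent is
$F'=g(U(x')-U(x^{(j)}))$. For $j<J$,
\[
\si^2(F+F')-\si^2(F)=(g^2/\bt)\ln(nh_j)+O(1),
\]
since $\langle z,x'\rangle\asymp\langle z,x^{(j)}\rangle$ for $z=a,b,z_0$. For
$j=J$ at most $(2g^2/\bt)\ln(nh_J)$ has to be added. Consequently
\[
\int M_j\re^{-W_j}dQ\le C\,\frac{h_j}h\Big(\frac{nh_j}{L}\Big)^{g^2/2\bt}
=C\re^{-j(1+g^2/2\bt)},
\]
with an extra factor $(nh_J)^2\le Cn^{c_1/4}$ when $j=J$. It follows that
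\[
\int_{E_s}M\,dQ\le C\re^{s}\Big(\sum_{j<J}\re^{-c_1j}+n^{c_1/4}\re^{-c_1J}\Big)
\le C\re^s .
\]
Choosing $s$ large and applying Markov's inequality proves tightness.
$\quad\Box$

\begin{theorem}\label{lower}
Fix $0<\de\le1/4$ and an arc $I$ with $0<|I|<1$. If $m\le n^\ka$, then
$V_n\ge c\,m\,n^{-\ka-\de}$. If $m\ge n^{\ka+2\de}$, then $V_n\ge c\ln n$.
\end{theorem}

{\em Proof:} By rotation, $I=\{\re^{it}:0\le t\le t_0\}$. For $h$ below some
$h_0(I)$ the function $\mathbf 1_I$ is admissible in Lemma \ref{transfer}.

If $\bt\ge8$, only the first assertion is in question. Take $\la=\bt/2$ and
$h=n^{\ep-1}$, with $\ep$ so small that $C_1\ep\le\de$. Lemmas \ref{transfer} and
\ref{tight}(a) give $V_n\ge c\,m\,n^{-1-\de}$.

Let $\bt<8$. The infimum of $\la^2/2\bt$, over those $0<\la\le\bt/2$ with
$(\bt-\la)^2<2\bt$, is $\ka$. By (\ref{T}) we may therefore take
\begin{equation}\label{T2}
T=C\Big(1+\frac{n^{\ka+\de}}{mh}\Big),\qquad n^{-1/4}\le h\le1/4 .
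\end{equation}
A fixed $h<h_0$ gives the first assertion.

For the second we add up the scales. The form $V$ is nonnegative, bounded on
$L^2(\T)$ for each $n$, and invariant under rotations. Hence
\begin{equation}\label{fourier}
V(f)=\sum_{l\in\mathbb Z}s_l\,|\hat f(l)|^2,\qquad s_l\ge0 .
\end{equation}
For $K$ a power of two let $h=1/(2K)$, and put
\[
u(t)=\frac1K\sum_{K\le l<2K}\sin lt,\qquad f_K(\re^{it})=u(t)-u(t-t_0).
\]
The odd function $u$ is at least $\sin\frac12>0.47$ on $[h,2h]$, while
$u(t-t_0)=O(1/K)$ for $|t|\le2h$. So $f_K$ is admissible in Lemma \ref{transfer}
once $K\ge K_0(I)$. If also $2K\le n^\de$, then (\ref{T2}) is bounded, and
$V(f_K)\ge c$. The Fourier coefficients of $f_K$ are supported on $K\le|l|<2K$,
where
\[
|\hat f_K(l)|^2=\frac{|1-\re^{-ilt_0}|^2}{4K^2}
\le\frac{|1-\re^{-ilt_0}|^2}{l^2}=4\pi^2\,|\widehat{\mathbf 1_I}(l)|^2 .
\]
These supports are disjoint, so (\ref{fourier}) gives
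$4\pi^2V_n\ge\sum_KV(f_K)\ge c\ln n$. $\quad\Box$

\section{The threshold $m=n^{\ka(\bt)}$}

The two preceding sections combine into the statement announced in (\ref{r1}) and
(\ref{r2}).

\begin{theorem}\label{main}
Fix $\bt>0$, $\ep>0$ and an arc $I$ with $0<|I|<1$. Delete each level of the
circular $\bt$-ensemble of size $n$ independently with probability $m/n$. Let
$P_n$, $V_n$ and $\ka$ be given by {\rm(\ref{PV})} and {\rm(\ref{kappa})}. The
following hold for all large $n$, uniformly in $1\le m\le n$.

{\rm(i)} If $m\le n^\ka$, then
\[
m\,n^{-\ka-\ep}\le P_n\le m\,n^{-\ka+\ep},\qquad
m\,n^{-\ka-\ep}\le V_n\le m\,n^{-\ka+\ep}.
\]

{\rm(ii)} If $m\ge n^{\ka+\ep}$, then $c\ln n\le V_n\le C\ln n$, and every
estimator $\widehat N$ satisfies
\[
\Pb\big(|N-\widehat N(Y)|\ge c\sqrt{\ln n}\,\big)\ge c .
\]
\end{theorem}

{\em Proof:} We may assume $\ep\le1$. Take $\de=\ep/4$. Lemma \ref{count} gives
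$V_n\le C\ln n$ for all $m$. This is the upper bound for $V_n$ in (ii), and it
implies $2V_n\le m\,n^{-\ka+\ep}$ when $m\ge n^{\ka-2\de}$. For smaller $m$ the
last inequality follows from Theorem \ref{upper}. The lower bounds for $V_n$ are
in Theorem \ref{lower}.

Let $\pi_j=\Pb(N=j\,|\,Y)$. Then $P_n=\E(1-\max_j\pi_j)$ and
$\Pb(N\ne N')=\E(1-\sum_j\pi_j^2)$, so that
\[
P_n\le\Pb(N\ne N')\le2P_n,\qquad\Pb(N\ne N')\le2V_n .
\]
Together with (\ref{VP}), this carries the bounds just obtained over to $P_n$.

In case (ii) we have $\E(N-N')^2\ge c\ln n$, and $\E(N-N')^4\le C\ln^2n$ by Lemma
\ref{count}. The Paley--Zygmund inequality gives
$\Pb(|N-N'|\ge2c\sqrt{\ln n})\ge2c$, with a smaller $c$. The variables
$N-\widehat N(Y)$ and $N'-\widehat N(Y)$ have the same law, and the last
assertion follows. $\quad\Box$

\medskip\noindent
{\bf Remark 1.} Theorem \ref{upper} is uniform in the arc. So for
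$m\le n^{\ka-\ep}$ the whole counting function
$t\mapsto\#\{j:0\le\arg x_j\le t\}$ is recovered exactly, outside a set of $t$
whose expected measure tends to zero as a power of $n$.

\medskip\noindent
{\bf Remark 2.} For $\bt=2$ the conditional generating function of $\#(A\cap I)$
is a ratio of Toeplitz determinants, with and without a jump factor, for the
weight $|\Phi_Y|^2$. It is the circular counterpart of the ratio of Hankel
determinants in \cite{BC}. Theorem \ref{main} shows that its second logarithmic
derivative at the origin has mean of order $\ln n$ as soon as $m\ge n^\ep$.

\medskip
Three questions are left open. Theorem \ref{main} does not decide whether
$P_n\to0$ inside the window $m=n^{\ka+o(1)}$. The optimal estimator is the most
probable value of $N$ given $Y$, and we have said nothing about the cost of
computing it. Finally, we have worked on the circle, where there are no edges.
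To carry the argument over to the Laguerre or Gaussian ensembles one would need a
substitute for Theorem \ref{mom} and a separate study of missing levels near the
edges.

\end{document}
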